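# Sharp Sensitivity Bounds for Monotone and Lipschitz Dose Responses

Claude

*Autonomous unpublished manuscript*

**Abstract.** The continuous marginal sensitivity model limits how strongly a hidden variable can affect the dose. Baitairian et al. (2024) gave sharp bounds on the Average Potential Outcome (APO) under this model when individual response curves are arbitrary. We extend their theorem to curves that are monotone, Lipschitz, or subject to any other pairwise bound on their increments, with scalar or multivariate doses. One scalar equation gives a narrower bound on the counterfactual distribution function, and this bound is sharp under an order condition on the observed law. Under the same condition, we determine exactly when the earlier bound on the mean stays sharp and exactly when the new one is sharp. For scalar doses and slope restrictions, we remove the order condition: linear programs of polynomial size give valid bounds that converge to the sharp bound, for the conditional APO and for all its contrasts.

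## 1 INTRODUCTION

An observational study of a dose rarely measures every confounder. Analysts often do know something about the way each unit responds, for instance that more air pollution does not lower its risk, or that a small change of dose has a small effect. A sensitivity analysis that ignores this knowledge may report effects that no plausible population could produce.

Jesson et al. (2022) adapted the marginal sensitivity model of Tan (2006) to continuous doses, giving the *Continuous Marginal Sensitivity Model* (CMSM). Following the binary analysis of Dorn and Guo (2023), Baitairian et al. (2024, Theorem 3.1) obtained sharp bounds under the CMSM for the APO and for its conditional version, the CAPO. The same bounds appear in Bonvini et al. (2022) and, within a wider class of models, in Frauen et al. (2023). Masten et al. (2025) bound distribution functions for binary treatments, and Dalal and Tchetgen Tchetgen (2025) study odds-ratio models for continuous ones. These results leave the individual response curves unrestricted.

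A second line of work restricts the response. It includes monotone treatment response (Manski, 1997) and smooth treatment response (Kim et al., 2018). Zhang (2026) obtains sharp bounds when response and selection are both Lipschitz. With discrete variables, shape restrictions can be imposed in programs over response types (Balke and Pearl, 1997; Duarte et al., 2024; Hashimoto et al., 2026). We know of no sharp result that combines such restrictions with the CMSM for a continuous dose. Intersecting the two kinds of bounds is not enough: in Example 4.1 each gives $[1/4,3/4]$, while the identified set is $[1/3,2/3]$.

We treat the two assumptions jointly.

- Theorem 3.1 gives a bound on the counterfactual distribution function, sharp under an order condition on the observed law.
- Theorem 3.2 gives necessary and sufficient conditions for the earlier CAPO bound, and for the new one, to be sharp.
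- Theorem 3.4 determines the sharp CAPO bound for scalar doses and slope restrictions, without the order condition.

The theorem of Baitairian et al. (2024) is the case with no restriction on the curves. In that case their interval cannot be narrowed, so the gain comes from the restriction.

Section 2 sets up the model, Section 3 states the bounds, and Section 4 gives examples and counterexamples. Proofs are in Appendix A.

## 2 PROBLEM SETTING AND NOTATIONS

### 2.1 Notations and Assumptions

Let $\mathbf X$ be the observed covariates and $T$ a dose in a standard Borel space $\mathcal T$. The dose may be scalar, multivariate, discrete or mixed. The potential outcomes $Y(t)$ are real, and we observe $Y=Y(T)$. We fix a dose $\tau$ and work conditionally on $\mathbf X=\mathbf x$, which we drop from the notation. Thus $\theta(\tau)=\mathbb E[Y(\tau)]$ is the CAPO. We return to the APO at the end of Section 3.2.

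Write $\mu$ for the law of $T$. The symbol $P_t$ denotes a fixed measurable version of the law of $Y$ given $T=t$, and also its distribution function. For a distribution function $F$, put $\bar F=1-F$ and $F^{-1}(u)=\inf\{y:F(y)\ge u\}$.

For $\Gamma>1$, let $\gamma=\Gamma/(1+\Gamma)$ and

$$
\varphi_-(v)=\max\{v/\Gamma,\ 1-\Gamma(1-v)\},\qquad
\varphi_+(v)=\min\{\Gamma v,\ 1-(1-v)/\Gamma\}.
$$

These are mutually inverse increasing maps of $[0,1]$, and $\varphi_-(v)=1-\varphi_+(1-v)$. The map $\varphi_-$ is convex, with its kink at $\varphi_-(\gamma)=1-\gamma$.

### 2.2 Continuous Marginal Sensitivity Model with Restricted Responses

We absorb all individual noise into the hidden variable $U$, so that the curve $Y(\cdot)$ is a function of $U$.

**Definition 2.1 (CMSM).** A *model* consists of a variable $U$ and jointly measurable functions $Y(t)$ and $r(t,U)$ of $(t,U)$ such that

$$
\Gamma^{-1}\le r(t,U)\le\Gamma,\qquad \int r(t,U)\,\mu(dt)=1 .
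$$

Given $U$, the dose has law $r(t,U)\mu(dt)$. The model is *compatible* with the data if, for $\mu$-almost every $t$ and for $t=\tau$,

$$
\mathbb E\big[r(t,U)\,\mathbf 1\{Y(t)\le y\}\big]=P_t(y)\quad\text{for all }y. \tag{1}
$$

Here $r$ is the ratio $f(t\mid\mathbf x,\mathbf u)/f(t\mid\mathbf x)$ of Baitairian et al. (2024, Definition 2.1), bounded at every dose. Equation (1) says that the model reproduces the observed law.

**Definition 2.2 (Response restriction).** Let $d:\mathcal T^2\to(-\infty,\infty]$ be measurable, with $d(t,t)=0$ and $d(t,t'')\le d(t,t')+d(t',t'')$. A compatible model is *admissible* if its curves satisfy

$$
Y(t')-Y(t)\le d(t,t')\quad\text{for all }t,t'. \tag{2}
$$

The main cases are the following.

- *No restriction:* $d=\infty$ off the diagonal.
- *Monotone response for a partial order:* $d(t,t')=0$ if $t'\le t$, and $\infty$ otherwise.
- *Lipschitz or Hölder response:* $d(t,t')=L\|t-t'\|^\beta$ with $0<\beta\le1$.
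- *Slopes in $[\ell,L]$:* $d(t,t')=L(t'-t)$ for $t'>t$, and $\ell(t'-t)$ for $t'<t$.

A bound is *sharp* if it equals the supremum, or infimum, over admissible models. A mixture of admissible models is admissible, so identified sets of means and probabilities are intervals. We state results for one endpoint. The other follows on replacing $Y$ by $-Y$ and $d(t,t')$ by $d(t',t)$.

Write $F\preceq F'$ if, for all $y\le y'$,

$$
F'(y)F(y')\le F(y)F'(y')\quad\text{and}\quad \bar F(y')\bar F'(y)\le\bar F(y)\bar F'(y'). \tag{3}
$$

These are the reversed hazard rate and hazard rate orders. They imply $F'\le F$, and both follow from the likelihood ratio order (Shaked and Shanthikumar, 2007, Theorem 1.C.1).

**Assumption 2.3 (Ordered data).** Whenever $d(t,t')<\infty$, we have $P_{t'}\preceq P_t(\,\cdot-d(t,t'))$.

This condition involves only the observed law. It is empty when there is no restriction. It holds if $Y=m(T)+\varepsilon$, where $m$ satisfies (2) and $\varepsilon$ is independent of $T$ with a log-concave density. For monotone response, it also holds in one-parameter natural exponential families whose parameter is nondecreasing in $t$, and for binary outcomes whose success probability is nondecreasing in $t$.

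## 3 BOUNDS FOR THE CAPO AND APO

### 3.1 Sharp Bounds for the Distribution Function

Define

$$
G_t(y)=P_t\big(y-d(t,\tau)\big),
$$

with $G_t=0$ when $d(t,\tau)=\infty$. Take an admissible model and a level $y$. Let $v=\mathbb P(Y(\tau)\le y)$, and let

$$
H_t(y)=\mathbb E\big[r(t,U)\mathbf 1\{Y(\tau)\le y\}\big]
$$

be the same probability among the units that received dose $t$. For $t=\tau$ and almost every $t$,

$$
\varphi_-(v)\le H_t(y)\le\varphi_+(v),\qquad H_t(y)\ge G_t(y),\qquad \int H_s(y)\,\mu(ds)=v. \tag{4}
$$

The first relation holds because $r(t,U)$ has mean one and lies in $[\Gamma^{-1},\Gamma]$. The second holds because $Y(t)\le y-d(t,\tau)$ implies $Y(\tau)\le y$. The third is the normalization of $r$.

The earlier bound uses only $H_\tau=P_\tau$ in the first relation, which gives $v\ge\varphi_-(P_\tau(y))$. Using all three relations leads to

$$
F^*(y)=\min\Big\{v\in\big[\varphi_-(P_\tau(y)),1\big]:\ \int\max\{\varphi_-(v),G_t(y)\}\,\mu(dt)\le v\Big\}. \tag{5}
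$$

The constraint is convex in $v$ and holds at $v=1$, so $F^*(y)$ can be found by bisection. The function $F^*$ is nondecreasing.

**Theorem 3.1.**

1. *Every admissible model satisfies $\mathbb P(Y(\tau)\le y)\ge F^*(y)$ for all $y$.*
2. *Under Assumption 2.3, for each $y$ some admissible model attains $F^*(y)$. In this model, $r$ depends on $U$ through a binary variable, and (1) holds at every dose.*

The proof is in Appendix A.2. Under Assumption 2.3, inverting $F^*$ therefore gives the sharp upper bound on every quantile of $Y(\tau)$.

The bound $F^*$ is at least as large as the CMSM bound $\varphi_-\circ P_\tau$, and at least as large as the Manski-type bound $\int G_t\,d\mu$. It can exceed both, because the CMSM also constrains the doses at which the restriction says nothing.

### 3.2 Sharp Bounds for the CAPO and APO

Suppose that $P_\tau$ has a finite mean, and let $\theta^+$ be the mean of the distribution function $\varphi_-\circ P_\tau$. If $P_\tau$ is continuous and $P_\tau(q)=\gamma$, then

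$$
\theta^+=\Gamma^{-1}\mathbb E[Y\mid T=\tau]+(1-\Gamma^{-1})\,\mathbb E[Y\mid T=\tau,\ Y>q].
$$

This is the upper bound of Baitairian et al. (2024). By Theorem 3.1, every admissible model satisfies

$$
\theta(\tau)\le\theta^*:=\theta^+-\int_{\mathbb R}\big\{F^*(y)-\varphi_-(P_\tau(y))\big\}\,dy\ \le\ \theta^+. \tag{6}
$$

To describe the cases of equality, put

$$
J=\{y:F^*(y)>\varphi_-(P_\tau(y))\},\qquad K_t(y)=\max\{\varphi_-(F^*(y)),\,G_t(y)\}.
$$

**Theorem 3.2.** *Suppose that Assumption 2.3 holds and that every $P_t$ is continuous.*

1. *The bound $\theta^+$ is sharp if and only if*

$$
\int\max\Big\{\frac1{\Gamma(1+\Gamma)},\,G_t(q)\Big\}\,\mu(dt)\le\frac1{1+\Gamma}. \tag{7}
$$

2. *The bound $\theta^*$ is sharp if and only if, for $t=\tau$ and almost every $t$,*

$$
\Gamma^{-1}\{F^*(y')-F^*(y)\}\le K_t(y')-K_t(y)\le\Gamma\{F^*(y')-F^*(y)\}\quad\text{for all }y<y'\text{ in }J. \tag{8}
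$$

*When (8) holds, one admissible model gives $Y(\tau)$ the distribution function $F^*$.*

Appendix A.3 contains the proof. With no restriction and $\mu(\{\tau\})=0$, we have $G_t=0$ almost everywhere. Then (7) holds, and we recover Theorem 3.1 of Baitairian et al. (2024). Whenever (7) fails, $\theta^*<\theta^+$.

In the following two families, the CAPO bound is explicit for every dose law and every $\Gamma$.

**Corollary 3.3.**

1. *If $Y\in\{0,1\}$ and Assumption 2.3 holds, the sharp upper bound on $\theta(\tau)$ is $1-F^*(0)$.*
2. *If $Y=m(T)+\varepsilon$, where $m$ satisfies (2) and $\varepsilon$ is uniform on $[0,1]$ and independent of $T$, the sharp upper bound is $\theta^*$.*

The proof is in Appendix A.4.

The models behind these results are explicit and depend measurably on $\mathbf x$, so they can be built for all covariate values at once. Suppose the hypotheses hold for almost every $\mathbf x$ and the means involved are integrable. Then $\mathbb E[F^*(y\mid\mathbf X)]$ is the sharp lower bound on the marginal distribution function. The APO is at most $\mathbb E[\theta^*(\mathbf X)]$, and this is sharp when (8) holds for almost every $\mathbf x$. The earlier APO bound $\mathbb E[\theta^+(\mathbf X)]$ stays sharp exactly when (7) holds for almost every $\mathbf x$.

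### 3.3 Sharp Bounds for Arbitrary Data

Neither Assumption 2.3 nor condition (8) can simply be dropped, as Examples 4.3 and 4.4 show. We now determine the sharp bound without them, for a scalar dose and a bounded outcome.

Let $\mu$ have a positive density on $\mathcal T=[0,1]$, and restrict the slopes to $[\ell,L]$, with at least one endpoint finite. After subtracting a linear function, changing sign if needed, and rescaling, we may assume that $Y\in[0,1]$ and

$$
0\le Y(t')-Y(t)\le L(t'-t)\quad(t<t'),\qquad L\in[0,\infty].
$$

Fix distinct doses $\tau_1,\dots,\tau_p\in(0,1)$ at which $t\mapsto P_t$ is weakly continuous, and require (1) at each of them. For nonzero weights $\lambda_i$, let $\Theta(\Gamma)$ be the supremum of $\sum_i\lambda_i\theta(\tau_i)$ over admissible models, with $\sup\emptyset=-\infty$. This covers both endpoints for the CAPO and for its contrasts.

For an integer $N$, put $\epsilon=N^{-2}$. Cut the doses into bins $I_j=(t_{j-1},t_j]$ of mass $1/N$, for $1\le j\le N$. Cut the outcomes into cells $C_k=((k-1)\epsilon,k\epsilon]$, for $1\le k\le N^2$, adding $0$ to $C_1$. Let $p_{jk}=\mathbb P(Y\in C_k\mid T\in I_j)$.

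A *type* consists of:

- cell indices $k_0\le h_1\le k_1\le\dots\le h_N\le k_N$ with $\epsilon(k_j-k_{j-1})\le L(t_j-t_{j-1})+\epsilon$;
- a vertex $\rho$ of the polytope $\{\rho\in[\Gamma^{-1},\Gamma]^N:\sum_j\rho_j=N\}$.

The index $k_j$ locates the curve at $t_j$, and $h_j$ locates the outcome that would be observed in $I_j$. If $\lambda_i>0$, put $b_i=\epsilon k_j$, where $t_j$ is the first grid point with $t_j\ge\tau_i$. If $\lambda_i<0$, put $b_i=\epsilon(k_j-1)$, where $t_j$ is the last grid point with $t_j\le\tau_i$. Maximizing over probability distributions on types, define

$$
\Theta_N(\Gamma)=\max\Big\{\mathbb E\sum_i\lambda_ib_i:\ \mathbb E\big[\rho_j\mathbf 1\{h_j=k\}\big]=p_{jk}\ \text{ for all }j,k\Big\}. \tag{9}
$$

Let $\nu$ be the law of $(T,Y)$. Its *histogram* $\nu_N$ has the same cell probabilities and is proportional to $\mu\otimes\mathrm{Lebesgue}$ on each $I_j\times C_k$.

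**Theorem 3.4.**

1. *$\Theta_N(\Gamma)$ is the value of a linear program whose size is polynomial in $N$.*
2. *$\Theta_N(\Gamma)\ge\Theta(\Gamma)$ for every $N$, and $\Theta_N(\Gamma)\to\Theta(\Gamma)$. The supremum $\Theta(\Gamma)$ is attained if an admissible model exists.*
3. *Suppose that $L=\infty$, that the $\tau_i$ are grid points, and that $\kappa^{-1}\le d\nu/d\nu_N\le\kappa$. Then*

$$
\Theta(\Gamma)\le\Theta_N(\Gamma)\le\Theta(\kappa^2\Gamma)+\|\lambda\|_1(\kappa-1+N^{-2}).
$$

The proof is in Appendix A.5. If $\nu$ has a positive Lipschitz density on $[0,1]^2$, one can take $\kappa=1+O(1/N)$. In the setting of part 3, the program is then exact up to an additive error $O(1/N)$ and a relative change $O(1/N)$ in $\Gamma$. If no admissible model exists, part 2 shows that the program is infeasible for all large $N$.

## 4 EXAMPLES

Throughout this section, $T$ is uniform on $[0,1]$.

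**Example 4.1 (Monotone response).** Let $Y$ be uniform on $[0,1]$ and independent of $T$. Take $\tau=1/2$ and $\Gamma=3$. The CMSM alone gives the interval $[1/4,3/4]$. Monotonicity alone, with outcomes in $[0,1]$, gives the same interval.

Under both assumptions, (5) gives $F^*(y)=\max\{3y/5,\,3y-2\}$ on $[0,1]$, whose mean is $2/3$. By Corollary 3.3 and symmetry, the identified set is $[1/3,2/3]$.

**Example 4.2 (Lipschitz response).** Keep the same data and $\tau$, let $\Gamma$ be arbitrary, and take $d(t,t')=L|t-t'|$. With $D=1-\Gamma^{-1}$, condition (7) reads

$$
\mathbb E\big(D-L|T-\tfrac12|\big)_+\le D/(1+\Gamma).
$$

The left side decreases in $L$ and equals $D^2/L$ for $L\ge2D$. The earlier bound therefore stays sharp exactly when $L\ge\Gamma-\Gamma^{-1}$. For smaller $L$, the sharp bound is $\theta^*<\theta^+$.

**Example 4.3 (Stochastic order does not suffice in Theorem 3.1).** Take monotone response, $\tau=0$ and $\Gamma=2$. On $\{0,1,2\}$, let $P_t$ have masses $(1/3,1/3,1/3)$ for $t<1/2$ and $(1/3,0,2/3)$ for $t\ge1/2$. These laws increase stochastically in $t$, and $F^*(1)=1/2$.

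For $t\ge1/2$, the event $\{Y(0)\le1\}$ contains the disjoint events $\{Y(t)=0\}$ and $\{Y(0)=1\}$. Given $T=t$, they have probabilities $1/3$ and at least $\Gamma^{-2}/3=1/12$. Hence every admissible model has

$$
\mathbb P(Y(0)\le1)\ge\tfrac12\cdot\tfrac23+\tfrac12\cdot\tfrac5{12}=\tfrac{13}{24}>F^*(1).
$$

**Example 4.4 (Condition (8) can fail).** Take monotone response, $\tau=7/10$ and $\Gamma=3$. On $[0,1]$, let $P_t(y)=y$ for $t<19/20$ and $P_t(y)=y^2$ otherwise. Assumption 2.3 holds.

Near $y=3/4$, equation (5) gives $F^*(y)=(15y+3y^2)/46$. Since $F^*(3/4)=9/32>1/4$, this point lies in $J$. For $t\ge19/20$ we have $K_t(y)=y^2$ nearby. Its slope at $3/4$ is $3/2$, while $\Gamma$ times the slope of $F^*$ is $117/92$. So (8) fails. Every value $F^*(y)$ is attained by some model, yet the sharp bound on the mean is strictly below $\theta^*$.

## 5 CONCLUSION AND PERSPECTIVES

A restriction on individual responses lets the CMSM draw information about one dose from all the others. For ordered data, this gives explicit sharp bounds on distribution functions and quantiles, and exact criteria for the mean. For scalar doses with slope restrictions, the sharp CAPO bound is a limit of tractable linear programs, with no order condition.

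Some questions remain open. We have no closed form for the sharp mean when (8) fails. For multivariate doses outside Corollary 3.3 and condition (8), we provide only the valid bound (6). Our results concern identification, and estimation of these bounds from a sample remains to be studied.

## A PROOFS

Throughout, $V$ is uniform on $(0,1)$ and independent of the other latent variables. Under Assumption 2.3, we have $P_\tau\preceq G_t$ whenever $d(t,\tau)<\infty$. Hence $G_t\le P_\tau$ for all $t$, and $v=P_\tau(y)$ is feasible in (5). Therefore

$$
\varphi_-(P_\tau)\le F^*\le P_\tau,\qquad G_t\le P_\tau\le\varphi_+(F^*). \tag{10}
$$

### A.1 A Splitting Lemma

We will cut each $P_t$ into a lower and an upper part. The next lemma shows that both parts inherit the response restriction.

**Lemma A.1.** *Suppose that Assumption 2.3 holds. Fix $y$ and $z\in(0,1)$, put $Z_t=\max\{z,G_t(y)\}$, and suppose that $Z_t<1$ for all $t$. Then, for each $u\in(0,1)$, the two curves*

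$$
t\mapsto P_t^{-1}(uZ_t),\qquad t\mapsto P_t^{-1}\big(Z_t+u(1-Z_t)\big)
$$

*satisfy (2).*

*Proof.* Fix $t,t'$ with $d(t,t')<\infty$. Put $F=P_{t'}$, $F'=P_t(\cdot-d(t,t'))$, $Z=Z_{t'}$ and $Z'=Z_t$, so that $F\preceq F'$.

The map $u\mapsto F^{-1}(uZ)$ is the quantile function of $\min\{1,F/Z\}$. The map $u\mapsto F^{-1}(Z+u(1-Z))$ is the quantile function of the law with survival function $\min\{1,\bar F/(1-Z)\}$. It thus suffices to prove

$$
\min\Big\{1,\frac{F'}{Z'}\Big\}\le\min\Big\{1,\frac FZ\Big\},\qquad
\min\Big\{1,\frac{\bar F}{1-Z}\Big\}\le\min\Big\{1,\frac{\bar F'}{1-Z'}\Big\}. \tag{11}
$$

If $Z'\ge Z$, both inequalities follow from $F'\le F$.

If $Z'<Z$, then $Z>z$, so $Z=F(y_0)$ with $y_0=y-d(t',\tau)$ finite. The triangle inequality gives

$$
Z'\ge P_t\big(y-d(t,\tau)\big)\ge F'(y_0).
$$

For $s\ge y_0$, the right side of the first inequality in (11) equals one. For $s<y_0$, (3) gives

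$$
F'(s)Z=F'(s)F(y_0)\le F(s)F'(y_0)\le F(s)Z'.
$$

For $s\le y_0$, the right side of the second inequality equals one. For $s>y_0$, (3) gives

$$
\bar F(s)(1-Z')\le\bar F(s)\bar F'(y_0)\le\bar F(y_0)\bar F'(s)=(1-Z)\bar F'(s).\qquad\square
$$

### A.2 Proof of Theorem 3.1

By (4), the number $v=\mathbb P(Y(\tau)\le y)$ is feasible in (5). This proves part 1.

For part 2, let $v=F^*(y)$. If $v\in\{0,1\}$, then $v=P_\tau(y)$ by (10). The model with $r=1$ and $Y(t)=P_t^{-1}(V)$ is admissible by Assumption 2.3, and it attains $v$.

Now let $0<v<1$. The continuous function $z\mapsto\int\max\{z,G_t(y)\}\,\mu(dt)$ is at most $v$ at $z=\varphi_-(v)$, and at least $v$ at $z=v$. Let $z$ be the largest point of $[\varphi_-(v),v]$ where it equals $v$. Put $Z_t=\max\{z,G_t(y)\}$. By (10),

$$
\varphi_-(v)\le Z_t\le\varphi_+(v),\qquad \int Z_t\,\mu(dt)=v,\qquad Z_\tau=P_\tau(y).
$$

Take $U=(B,V)$, where $B$ is binary with $\mathbb P(B=0)=v$. Define

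$$
\begin{aligned}
B=0:&\quad r(t,U)=\frac{Z_t}{v}, & Y(t)&=P_t^{-1}(VZ_t),\\
B=1:&\quad r(t,U)=\frac{1-Z_t}{1-v}, & Y(t)&=P_t^{-1}\big(Z_t+V(1-Z_t)\big).
\end{aligned}
$$

The bounds on $Z_t$ give $\Gamma^{-1}\le r\le\Gamma$, and $\int Z_t\,d\mu=v$ gives $\int r\,d\mu=1$.

After reweighting by $r(t,U)$, the event $B=0$ has probability $Z_t$, and $V$ is still uniform and independent of $B$. The argument of $P_t^{-1}$ is then uniform, which proves (1) for every $t$. Lemma A.1 gives (2).

Finally, $Z_\tau=P_\tau(y)$ implies that $Y(\tau)\le y$ exactly when $B=0$. This event has probability $v$. $\square$

### A.3 Proof of Theorem 3.2

#### A.3.1 Structure of $F^*$

Let $g(v,y)=\int\max\{\varphi_-(v),G_t(y)\}\,\mu(dt)-v$. This function is jointly continuous and convex in $v$, with $g(0,y)\ge0$ and $g(1,y)=0$.

If $P_\tau(y)<1$, then $g(v,y)<0$ for $P_\tau(y)<v<1$. By convexity, $g(\cdot,y)$ has a unique zero $v_0(y)$ in $[0,1)$. It is positive before this zero and negative on $(v_0(y),1)$. Hence $v_0$ is continuous at $y$, and so is $F^*=\max\{v_0,\varphi_-\circ P_\tau\}$. At points where $P_\tau(y)=1$, continuity follows from (10).

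Thus $F^*$ is a continuous distribution function with mean $\theta^*$, and $J$ is open. Minimality in (5) and continuity give

$$
\int K_t(y)\,\mu(dt)=F^*(y)\quad\text{on the closure of }J. \tag{12}
$$

Put $v=\varphi_-(P_\tau(y))$. A point $y$ lies in $J$ exactly when $g(v,y)>0$, and by (10) this requires $0<P_\tau(y)<1$.

Where $0<P_\tau(y)\le\gamma$, we have $v=P_\tau(y)/\Gamma$ and

$$
\frac{g(v,y)}v=\int\max\Big\{\frac1\Gamma,\ \frac{\Gamma G_t(y)}{P_\tau(y)}\Big\}\mu(dt)-1.
$$

By (3), this is nondecreasing in $y$. Where $\gamma\le P_\tau(y)<1$, put $w=1-v=\Gamma\bar P_\tau(y)$. Then

$$
\frac{g(v,y)}w=1-\int\min\Big\{\frac{\varphi_+(w)}w,\ \frac{\bar G_t(y)}{\Gamma\bar P_\tau(y)}\Big\}\mu(dt).
$$

This is nonincreasing in $y$, by (3) and the concavity of $\varphi_+$.

Consequently, $J$ is either empty or an open interval $(y_1,y_2)$ containing $q$. Condition (7) says that $g(1-\gamma,q)\le0$, so it is equivalent to $J=\emptyset$.

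#### A.3.2 Part 1

If (7) fails, then $J$ is a nonempty open set, and (6) gives $\theta^*<\theta^+$.

If (7) holds, then $F^*(q)=1-\gamma$. Apply the construction of Appendix A.2 at $y=q$. The law of $Y(\tau)$ mixes $P_\tau$ conditioned below $q$ and above $q$, with weights $1-\gamma$ and $\gamma$. Its distribution function is $\varphi_-\circ P_\tau$, so its mean is $\theta^+$.

#### A.3.3 Necessity of (8)

Take admissible models whose means tend to $\theta^*$. Let $F_n$ be their distribution functions for $Y(\tau)$, and let $H^n_t$ be the functions in (4).

We have $F_n\ge F^*$ and $\int(F_n-F^*)\,dy\to0$. Since $F_n$ is nondecreasing and $F^*$ is continuous, $F_n\to F^*$ pointwise.

For $y\in J$, relation (4) gives $H_t^n(y)\ge K_t(y)$ for almost every $t$. By (12),

$$
\int\{H^n_t(y)-K_t(y)\}\,\mu(dt)=F_n(y)-F^*(y)\longrightarrow0 .
$$

So $H^n_t(y)\to K_t(y)$ in $L^1(\mu)$. At $t=\tau$, both functions equal $P_\tau(y)$.

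The bounds on $r$ place $H^n_t(y')-H^n_t(y)$ between $\Gamma^{-1}$ and $\Gamma$ times $F_n(y')-F_n(y)$. Passing to the limit gives (8) for rational $y,y'\in J$, at $t=\tau$ and outside one null set of doses. Continuity extends it to all $y,y'\in J$.

#### A.3.4 Sufficiency of (8)

If $J$ is empty, part 1 applies. Otherwise, draw a variable from $F^*$, clip it to $[y_1,y_2]$, and call the result $W$. Its law $\Lambda$ agrees with $F^*$ on $J$. At the finite endpoints it has masses $F^*(y_1)$ and $1-F^*(y_2)$. Define $\Lambda_t$ in the same way, with $K_t$ in place of $F^*$.

By (10), $\varphi_-(F^*)\le K_t\le\varphi_+(F^*)$. This controls the endpoint masses, and (8) controls the interior. Hence

$$
\Gamma^{-1}\Lambda\le\Lambda_t\le\Gamma\Lambda
$$

for $t=\tau$ and almost every $t$. Also $\int\Lambda_t\,\mu(dt)=\Lambda$, by (12).

Take $U=(W,V)$ and $r(t,U)=(d\Lambda_t/d\Lambda)(W)$, using a jointly measurable version, with $r=1$ at the exceptional doses. Then $r$ has the required bounds and normalization. Set

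$$
Y(t)=\begin{cases}
P_t^{-1}\big(VK_t(y_1)\big), & W=y_1,\\[2pt]
\max\big\{P_t^{-1}(\varphi_-(F^*(W))),\ W-d(t,\tau)\big\}, & W\in J,\\[2pt]
P_t^{-1}\big(K_t(y_2)+V(1-K_t(y_2))\big), & W=y_2 .
\end{cases}
$$

An endpoint of zero mass is ignored.

The first and third curves satisfy (2) by Lemma A.1. In the second case, the quantile curve satisfies (2) by Assumption 2.3, and $W-d(t,\tau)\le W-d(t',\tau)+d(t',t)$ by the triangle inequality. Their maximum therefore satisfies (2).

Since $P_t$ is continuous, $P_t(Y(t))$ equals, in the three cases,

$$
VK_t(y_1),\qquad K_t(W),\qquad K_t(y_2)+V(1-K_t(y_2)).
$$

The function $K_t$ is continuous, so this variable is uniform when $W\sim\Lambda_t$. By continuity of $P_t$ again, $Y(t)$ then has law $P_t$. This proves (1).

It remains to find the law of $Y(\tau)$. We have $K_\tau=P_\tau$, and $Y(\tau)=W$ when $W\in J$ because $\varphi_-(F^*)\le P_\tau$. So $Y(\tau)$ has distribution function $F^*$ on $J$. Since $y_1\notin J$ and $P_\tau(y_1)\le\gamma$, for $y\le y_1$ we get

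$$
\mathbb P(Y(\tau)\le y)=P_\tau(y)/\Gamma=F^*(y).
$$

Likewise, $\mathbb P(Y(\tau)>y)=\Gamma\bar P_\tau(y)=1-F^*(y)$ for $y\ge y_2$. $\square$

### A.4 Proof of Corollary 3.3

For a binary outcome, (1) at $\tau$ forces $Y(\tau)\in\{0,1\}$ almost surely. Part 1 is then Theorem 3.1 at $y=0$.

For part 2, Assumption 2.3 holds because the uniform density is log-concave. We verify (8). On $J$, write $s=P_\tau(y)=y-m(\tau)$ and $v=F^*(y)$. Then

$$
K_t(y)=\max\{\varphi_-(v),\ s-\delta_t\},\qquad \delta_t=d(t,\tau)+m(t)-m(\tau)\ge0 .
$$

Let $A(y)=\{t:s-\delta_t>\varphi_-(v)\}$. By (10) and (12),

$$
\mu(A(y))\ge\frac{v-\varphi_-(v)}{\varphi_+(v)-\varphi_-(v)}.
$$

This ratio is always at least $1-\gamma$, and it equals $\gamma$ when $v\ge\gamma$.

Let $\Delta$ denote increments between points $y<y'$ of $J$. Each $\Delta K_t$ lies between $\Delta\varphi_-(v)$ and $\Delta s$, and $\int\Delta K_t\,d\mu=\Delta v$. Moreover, $\Delta K_t\ge\Delta s$ on $A(y)$ and $\Delta K_t\le\Delta s$ on $A(y')$. In particular $\Delta v>0$.

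It suffices to show that $\Gamma^{-1}\Delta v\le\Delta s\le\Gamma\Delta v$. By splitting the interval, we may assume that both values of $v$ lie on the same side of $\gamma$.

*Below $\gamma$.* Here $\Delta\varphi_-(v)=\Delta v/\Gamma$, so $\Delta s\ge\Delta v$. Integrating over $A(y)$ and its complement gives

$$
\Delta v\ge(1-\gamma)\Delta s+\gamma\Delta v/\Gamma .
$$

Hence $\Delta s\le\Gamma\Delta v$.

*Above $\gamma$.* Here $\Delta\varphi_-(v)=\Gamma\Delta v$, so $\Delta s\le\Delta v$. Integrating over $A(y')$ and its complement gives

$$
\Delta v\le\gamma\Delta s+(1-\gamma)\Gamma\Delta v .
$$

Hence $\Delta s\ge\Delta v/\Gamma$. $\square$

### A.5 Proof of Theorem 3.4

#### A.5.1 Size of the Program

A vertex $\rho$ has at most one entry strictly between $\Gamma^{-1}$ and $\Gamma$. Since its entries sum to $N$, all vertices are permutations of one vector with at most three distinct values.

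Build a layered graph. A node in layer $j$ records $k_j$ and how many entries of each value occur among $\rho_1,\dots,\rho_j$. An edge into layer $j$ chooses an allowed triple $(h_j,k_j,\rho_j)$. This graph has polynomial size, and its paths from the first layer to the last are exactly the types.

A distribution on paths induces a unit flow, and every unit flow in this acyclic graph is a mixture of paths. The objective and constraints of (9) are linear in the flow. This proves part 1.

#### A.5.2 Validity

Take an admissible model. Truncating its curves to $[0,1]$ preserves admissibility and the values $\theta(\tau_i)$.

Given $U$, draw $T_j$ from the normalized restriction of $r(t,U)\mu(dt)$ to $I_j$. Let $h_j$ be the cell of $Y(T_j)$, and $k_j$ the cell of $Y(t_j)$. Independently given $U$, draw a vertex $\rho$ whose mean is the point

$$
\Big(N\int_{I_j}r(t,U)\,\mu(dt)\Big)_{j\le N}
$$

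of the polytope. The result is a type, and

$$
\mathbb E\big[\rho_j\mathbf 1\{h_j=k\}\big]=N\int_{I_j}\mathbb E\big[r(t,U)\mathbf 1\{Y(t)\in C_k\}\big]\mu(dt)=p_{jk}.
$$

By monotonicity, $\lambda_ib_i\ge\lambda_iY(\tau_i)$. Hence $\Theta_N(\Gamma)\ge\Theta(\Gamma)$.

#### A.5.3 Convergence

If (9) is infeasible for all large $N$, validity shows that $\Theta(\Gamma)=-\infty$, and there is nothing more to prove. Otherwise, take optimal solutions along a subsequence realizing $\limsup_N\Theta_N(\Gamma)$.

Let $\mathcal W$ be the set of nondecreasing maps $[0,1]\to[0,1]$, required to be $L$-Lipschitz if $L<\infty$, and identified when equal almost everywhere. By Helly's selection theorem, $\mathcal W$ is compact in $L^1$.

*Approximate models.* To each type, associate the piecewise linear curve $\omega\in\mathcal W$ with $\omega(0)=\epsilon k_0$ and

$$
\omega(t_j)-\omega(t_{j-1})=\min\{\epsilon(k_j-k_{j-1}),\ L(t_j-t_{j-1})\}.
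$$

Then $0\le\epsilon k_j-\omega(t_j)\le1/N$. Given the type, draw $T$ with $\mu$-density $\rho_j$ on $I_j$. Write $\Pi_N$ for the law of $(T,\omega)$ and $Q_N$ for the law of $\omega$. Then

$$
\Gamma^{-1}\mu\otimes Q_N\le\Pi_N\le\Gamma\,\mu\otimes Q_N. \tag{13}
$$

Let $j(T)$ be the bin containing $T$. By (9), the pair $(j(T),h_{j(T)})$ has the law of the observed bin and cell. Moreover,

$$
\mathbb E\big|\omega(T)-\epsilon h_{j(T)}\big|\le\frac\Gamma N\,\mathbb E\sum_j\epsilon(k_j-k_{j-1})+\frac1N\le\frac{\Gamma+1}N .
$$

The largest bin width tends to zero. So the law of $(T,\omega(T))$ under $\Pi_N$ converges weakly to $\nu$.

*The limit model.* Along a further subsequence, $\Pi_N\to\Pi$ weakly. The limit satisfies (13) with its second marginal $Q$.

The map $(t,\omega)\mapsto\omega(t)$ is continuous wherever $t$ is an interior continuity point of $\omega$. This holds $\mu\otimes Q$-almost everywhere, hence $\Pi$-almost everywhere. Therefore $(T,\omega(T))\sim\nu$ under $\Pi$. Taking $U=\omega$, $Y(\cdot)=\omega(\cdot)$ and $r=d\Pi/d(\mu\otimes Q)$ gives (1) for almost every $t$.

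*Compatibility at $\tau_i$.* Set $Y(\tau_i)=\omega(\tau_i+)$ if $\lambda_i>0$, and $Y(\tau_i)=\omega(\tau_i-)$ otherwise. This preserves the response restriction. Let $Q_t$ be the law of $Y(t)$. For almost every $t$,

$$
\Gamma^{-1}Q_t\le P_t\le\Gamma Q_t .
$$

Let $t\to\tau_i$ through such doses, from the chosen side. By weak continuity of $P_t$ at $\tau_i$, the same inequalities hold at $\tau_i$. Setting $r(\tau_i,U)=(dP_{\tau_i}/dQ_{\tau_i})(Y(\tau_i))$ gives (1) there and leaves $\int r\,d\mu$ unchanged. The model is now admissible.

*The objective.* For small $\delta>0$, let $a_i^\delta(\omega)$ be the average of $\omega$ over $(\tau_i+\delta,\tau_i+2\delta)$ if $\lambda_i>0$, and over $(\tau_i-2\delta,\tau_i-\delta)$ otherwise. These functionals are continuous on $\mathcal W$. For large $N$, monotonicity gives

$$
\lambda_ib_i\le\lambda_ia_i^\delta(\omega)+|\lambda_i|/N .
$$

Letting $N\to\infty$ and then $\delta\downarrow0$, we obtain

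$$
\limsup_N\Theta_N(\Gamma)\le\sum_i\lambda_i\,\mathbb E[Y(\tau_i)]\le\Theta(\Gamma).
$$

Together with validity, this proves part 2.

#### A.5.4 The Rate

Assume that (9) is feasible, and take an optimal solution. Let $U$ consist of the type and $V$. For $t\in I_j$, set

$$
Y(t)=\epsilon(h_j-V),\qquad r(t,U)=\rho_j .
$$

At each $\tau_i$, use the one-sided limit chosen above. The curves are nondecreasing, and the observed law is exactly $\nu_N$. Since $h_j\le k_j\le h_{j+1}$, we have $\lambda_iY(\tau_i)\ge\lambda_ib_i-|\lambda_i|\epsilon$.

Let $R=d\nu/d\nu_N$, taking a version with values in $[\kappa^{-1},\kappa]$. Reweight the joint law of $(T,U)$ by $R(T,Y(T))$. The observed law becomes $\nu$, and the law of $U$ is multiplied by

$$
\bar R(U)=\int r(t,U)R(t,Y(t))\,\mu(dt)\in[\kappa^{-1},\kappa].
$$

The new selection ratio $rR/\bar R$ lies between $(\kappa^2\Gamma)^{-1}$ and $\kappa^2\Gamma$. Compatibility at each $\tau_i$ is obtained as in Appendix A.5.3. The resulting model is admissible for the parameter $\kappa^2\Gamma$.

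Because outcomes lie in $[0,1]$, the reweighting changes each $\mathbb E[Y(\tau_i)]$ by at most $\kappa-1$. Hence

$$
\Theta(\kappa^2\Gamma)\ge\Theta_N(\Gamma)-\|\lambda\|_1(\kappa-1+\epsilon),
$$

which proves part 3. $\square$
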